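\documentclass[letterpaper, 11pt, leqno]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{setspace}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}

\newtheorem{thm}{Theorem}
\newtheorem{prps}{Proposition}
\theoremstyle{definition}
\newtheorem{axm}{\sc Axiom}
\newtheorem{defn}{Definition}
\newtheorem{exm}{Example}

\title{An Explicit Distance for Inertial Updating}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\onehalfspacing

\noindent\textbf{Abstract:} We give a short proof of the representation theorem for \emph{inertial updating} of \citet{DKT2023}. The theorem says that an expected utility maximizer satisfies Consequentialism and Dynamic Coherence exactly when her posteriors minimize a distance from her prior, and that this distance can be taken continuous and strictly convex. The original proof relies on an extension of Afriat's theorem to nonlinear budget sets. We instead write the distance in closed form and verify it with one elementary inequality. No revealed preference theorem, recursion, duality, or perturbation argument is needed.

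\section{Introduction}

A theory of belief revision should say what a decision maker (DM) believes after any news, including news she had thought impossible. The Inertial Updating (IU) model of \citet{DKT2023}, henceforth DKT, does so with a single rule: on learning an event, the DM moves to the nearest belief that makes the event certain. Because nearness is subjective, the rule covers Bayesian updating, many departures from it, and reactions to null events.

The main theorem of DKT characterizes IU by the subjective expected utility (SEU) postulates, Consequentialism, and the Dynamic Coherence axiom of \citet{ortoleva2012}. It also shows that the distance may be taken continuous and strictly convex. The substance of the theorem is the existence of such a distance. DKT obtain it by reading posteriors as choices from budget sets and invoking the extension of Afriat's theorem due to \citet{matzkin1991}. Constructive proofs of results of that kind have two stages. First, one solves a system of inequalities for a utility level and a multiplier at each observation. Second, one perturbs the resulting piecewise linear function by an amount small enough to preserve the inequalities.

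We show that both stages can be dropped. In place of the utility level of an event we use a count: the number of events that it reveals to be implied, directly or indirectly. One explicit multiplier serves for all events, and the curvature comes from the squared Euclidean norm with a fixed coefficient. The resulting distance is displayed in Equation \eqref{eq:d}, and checking it takes a few lines (Proposition \ref{prp:d}). We prove the full theorem, for an arbitrary collection of events and with no support assumption. The only outside result we use is the expected utility theorem of \citet{AA1963}, which DKT also use to pass from preferences to beliefs.

Section \ref{model} presents the model, and Section \ref{axioms} the theorem and the distance. We compare our argument with earlier ones in Section \ref{literature}. Proofs are in Appendix \ref{proofs}.

\section{Model}\label{model}

\subsection{Basic Setup}

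The setting is that of DKT. There are nonempty finite sets $S$ of states and $X$ of outcomes. The events that the DM may learn form a collection $\Sigma$ of nonempty subsets of $S$, about which we assume only that $S\in\Sigma$. We write $\Delta(S)$ and $\Delta(X)$ for the sets of probability distributions on $S$ and $X$, and $\Delta(E)=\{\pi\in\Delta(S)\mid \pi(E)=1\}$. The norm $\|\cdot\|$ is Euclidean.

The set of acts $f:S\to\Delta(X)$ is denoted by $\F$. Acts are mixed state by state, and lotteries are identified with constant acts. For $B\subseteq S$, the act $fBg$ equals $f$ on $B$ and $g$ elsewhere. The primitive is a family $\{\succsim_E\}_{E\in\Sigma}$ of relations on $\F$, where $\succsim_E$ is the DM's preference after learning $E$. A set $B\subseteq S$ is \emph{$\succsim_E$-null} if $fBg\sim_E g$ for all $f,g\in\F$.

Given $u:X\to\R$, let $u(p)$ be the expected utility of the lottery $p$. A relation on $\F$ has the \emph{SEU representation} $(u,\nu)$ if $u$ is nonconstant, $\nu\in\Delta(S)$, and the relation is represented by $f\mapsto\sum_{s\in S}\nu(s)\,u(f(s))$.\footnote{We spell out two conventions that are implicit in DKT. Utility is nonconstant, as Nontriviality requires. The sets in Dynamic Coherence belong to $\Sigma$, since conditional preferences are defined only there.}

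\subsection{Inertial Updating}

\begin{defn}[\textbf{Distance Function}]
A \textbf{distance function} with respect to $\mu\in\Delta(S)$ is a function $d:\Delta(S)\to\R$ whose unique minimizer is $\mu$.
\end{defn}

\begin{defn}[\textbf{IU}]
An \textbf{IU representation} of $\{\succsim_E\}_{E\in\Sigma}$ consists of a utility $u$, a prior $\mu$, and a distance function $d$ with respect to $\mu$, with the following property. For every $E\in\Sigma$, the function $d$ has a unique minimizer on $\Delta(E)$,
\begin{equation}
\mu_E=\argmin_{\pi\in\Delta(E)}d(\pi),
\end{equation}
and $\succsim_E$ has the SEU representation $(u,\mu_E)$.
\end{defn}

\section{Axiomatic Characterization}\label{axioms}

We recall the three axioms. The first makes each conditional preference SEU, with a common attitude toward risk.

\begin{axm}[\textbf{SEU Postulates}]\label{SEU}
For all $E\in\Sigma$, $f,g,h\in\F$, and $p,q\in\Delta(X)$:
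\begin{itemize}
\item[$(i)$] \textbf{Weak Order:} $\succsim_E$ is transitive and complete.
\item[$(ii)$] \textbf{Archimedean:} $f\succ_E g\succ_E h$ implies $\alpha f+(1-\alpha)h\succ_E g\succ_E\beta f+(1-\beta)h$ for some $\alpha,\beta\in(0,1)$.
\item[$(iii)$] \textbf{Monotonicity:} $f\succsim_E g$ whenever $f(s)\succsim_E g(s)$ in every state $s$.
\item[$(iv)$] \textbf{Nontriviality:} $\succ_E$ is nonempty.
\item[$(v)$] \textbf{Independence:} $f\succsim_E g\iff\alpha f+(1-\alpha)h\succsim_E\alpha g+(1-\alpha)h$, for every $\alpha\in(0,1]$.
\item[$(vi)$] \textbf{Invariant Risk Preference:} $p\succsim_E q\iff p\succsim_S q$.
\end{itemize}
\end{axm}

The second says that the DM disregards states that have been ruled out.

\begin{axm}[\textbf{Consequentialism}]\label{CON}
For every $E\in\Sigma$, acts that agree on $E$ are indifferent under $\succsim_E$.
\end{axm}

The third concerns cycles of events in which each event makes the DM certain of the one before it.

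\begin{axm}[\textbf{Dynamic Coherence}]\label{DCoh}
Let $A_1,\ldots,A_n\in\Sigma$. Suppose $S\setminus A_i$ is $\succsim_{A_{i+1}}$-null for $i=1,\ldots,n-1$, and $S\setminus A_n$ is $\succsim_{A_1}$-null. Then $\succsim_{A_1}$ and $\succsim_{A_n}$ coincide.
\end{axm}

\begin{thm}[\citealp{DKT2023}]\label{thm:main}
For a family $\{\succsim_E\}_{E\in\Sigma}$, these statements are equivalent.
\begin{itemize}
\item[(i)] It has an \textbf{IU representation}.
\item[(ii)] It satisfies the \textbf{SEU Postulates}, \textbf{Consequentialism}, and \textbf{Dynamic Coherence}.
\item[(iii)] It has an \textbf{IU representation whose distance function is continuous and strictly convex}.
\end{itemize}
\end{thm}

The first two axioms supply a posterior $\mu_E\in\Delta(E)$ for each event. The task is to produce a distance from these posteriors, which we now do.

\subsection{An Explicit Distance}

For $E,F\in\Sigma$, write $E\to F$ if $\mu_E(F)=1$. In the language of DKT, $F$ is \emph{revealed implied by} $E$. In terms of beliefs, Dynamic Coherence reads
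\begin{equation}\label{eq:C}
A_n\to A_{n-1}\to\cdots\to A_1\to A_n\quad\text{implies}\quad\mu_{A_1}=\mu_{A_n}.
\end{equation}

Let $R(E)$ be the set of events that can be reached from $E$ by following arrows, and let $r(E)=|R(E)|$. Since $E\to E$, we have $E\in R(E)$ and $1\le r(E)\le|\Sigma|$. Let $\eta$ be the smallest positive number among the finitely many probabilities $\mu_E(s)$, where $E\in\Sigma$ and $s\in S$. Define
\begin{equation}\label{eq:d}
d(\pi)=\max_{F\in\Sigma}\Big\{\,r(F)+\tfrac12\|\pi-\mu_F\|^2-\frac{|\Sigma|}{\eta}\,\pi(S\setminus F)\Big\}.
\end{equation}

\begin{prps}\label{prp:d}
Suppose the beliefs $\mu_E\in\Delta(E)$, $E\in\Sigma$, satisfy \eqref{eq:C}. Then $d$ is continuous and strictly convex, and
\begin{equation}\label{eq:growth}
d(\pi)\ge d(\mu_E)+\tfrac12\|\pi-\mu_E\|^2\quad\text{for all }E\in\Sigma\text{ and }\pi\in\Delta(E).
\end{equation}
\end{prps}

For intuition, consider the term of \eqref{eq:d} indexed by $E$. On $\Delta(E)$ it is a bowl with its bottom at $\mu_E$, at height $r(E)$. We only need to know that no other term lies above it at that point. If $\mu_E$ puts weight outside $F$, the last summand pushes the $F$ term down. If it does not, then either $F$ reaches fewer events than $E$, so its bowl sits lower, or the two events lie on a cycle, so their bowls coincide.

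The next example illustrates the formula. It also shows that the kinks created by the maximum cannot in general be avoided.

\begin{exm}[Kinks]\label{ex:kink}
Let $S=\{s_1,s_2,s_3\}$ and $\Sigma=\{S,A,B\}$, with $A=\{s_1,s_2\}$ and $B=\{s_1,s_3\}$. Let $e_i$ be the point mass at $s_i$. The prior $\mu=\mu_S$ is uniform, and $\mu_A=\mu_B=e_1$. Then $S$ reaches only itself, while $A$ and $B$ reach all three events. Condition \eqref{eq:C} holds, $\eta=1/3$, and
\[
d(\pi)=\max\Big\{1+\tfrac12\|\pi-\mu\|^2,\ \ 3+\tfrac12\|\pi-e_1\|^2-9\min\{\pi(s_2),\pi(s_3)\}\Big\}.
\]
No convex distance generating these posteriors is differentiable at $e_1$. If one were, optimality of $e_1$ on $\Delta(A)$ and $\Delta(B)$ would make its derivative nonnegative in the directions $e_2-e_1$ and $e_3-e_1$. The derivative would then be nonnegative in the direction $\mu-e_1=\frac13(e_2-e_1)+\frac13(e_3-e_1)$. By convexity, the distance at $\mu$ would be at least the distance at $e_1$, a contradiction.
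\end{exm}

\section{Related Literature}\label{literature}

Theorem \ref{thm:main} is due to DKT, as is the idea of treating $\Delta(E)$ as a budget set. Our translation of the axioms into statements about beliefs and our proof of their necessity follow theirs. The contribution here is Proposition \ref{prp:d}, which replaces their appeal to \citet{matzkin1991}. Dynamic Coherence comes from \citet{ortoleva2012}, who also uses it to rank posteriors, in order to build a prior over priors. \citet{DKT2025} study information given by sets of distributions, with different axioms.

The shape of \eqref{eq:d} is borrowed from revealed preference theory. Taking an envelope of one function per observation is the method of \citet{afriat1967}, which \citet{FM2009} carry over to nonlinear budgets. Our last summand is Afriat's expenditure term, with the indicator of $S\setminus F$ as the price vector. Adding a strictly convex function centered at each observation is the idea of \citet{MR1991}. Representing a finite order by counting contour sets is a textbook device. Example \ref{ex:kink} is the analogue of the obstruction to differentiable utility noted by \citet{CR1987}, in which one bundle is chosen at two price vectors.

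Short proofs of Afriat's theorem are given by \citet{FST2004} and \citet{DLQ2024}. The simplest route we know to a strictly concave utility is in Section 2.2 of the latter, which treats linear budgets. It ranks the observations, defines levels and multipliers by a joint recursion along the ranking, and then applies the perturbation of \citet{MR1991} with a sufficiently small coefficient. The recursion is there because the expenditure terms can have either sign, so that raising a multiplier relaxes some inequalities and tightens others. Our argument rests on the observation that the corresponding terms for beliefs, $\mu_E(S\setminus F)$, are never negative. A large multiplier is therefore harmless, and the ranks themselves can serve as the levels. Their unit gaps absorb the quadratic term, so no small coefficient has to be found.

Finally, \citet{QT2026} obtain rationalizations for possibly infinite data sets whose budget sets have convex complements. Their conclusion in that setting is a convex preference, whereas Theorem \ref{thm:main}(iii) calls for a continuous and strictly convex function.

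\appendix

\section{Proofs}\label{proofs}

\subsection{Proof of Proposition \ref{prp:d}}

Let $\phi_F(\pi)$ denote the expression in braces in \eqref{eq:d}. Each $\phi_F(\pi)$ is $\frac12\|\pi\|^2$ plus an affine function of $\pi$. Hence $d$ is $\frac12\|\pi\|^2$ plus a maximum of finitely many affine functions, so it is continuous and strictly convex.

We claim that $\phi_F(\mu_E)\le r(E)$ for all $E,F\in\Sigma$. Note that $\frac12\|\mu_E-\mu_F\|^2\le\frac12(\|\mu_E\|^2+\|\mu_F\|^2)\le1$, because both are probability vectors.

\medskip
\noindent\textbf{Case 1.} $\mu_E(F)<1$. Then $\mu_E(S\setminus F)\ge\eta$, so $\phi_F(\mu_E)\le r(F)+1-|\Sigma|\le1\le r(E)$.

\medskip
\noindent\textbf{Case 2.} $\mu_E(F)=1$. Then $E\to F$, so $R(F)\subseteq R(E)$. If the inclusion is strict, then $\phi_F(\mu_E)\le r(F)+1\le r(E)$. Otherwise $E\in R(F)$, so there is a cycle $F\to\cdots\to E\to F$. By \eqref{eq:C}, $\mu_E=\mu_F$, and so $\phi_F(\mu_E)=r(F)=r(E)$.

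\medskip
The claim gives $d(\mu_E)\le r(E)$. Therefore, for every $\pi\in\Delta(E)$,
\[
d(\pi)\ge\phi_E(\pi)=r(E)+\tfrac12\|\pi-\mu_E\|^2\ge d(\mu_E)+\tfrac12\|\pi-\mu_E\|^2.\tag*{\qedsymbol}
\]

\subsection{Proof of Theorem \ref{thm:main}}

\noindent\textbf{From preferences to beliefs.} We use the theorem of \citet{AA1963} in the following standard form \citep[Chapter 14]{gilboa2009}. A relation on $\F$ satisfies parts $(i)$--$(v)$ of Axiom \ref{SEU} if and only if it has an SEU representation $(u,\nu)$. The belief $\nu$ is unique, and the restriction of the relation to lotteries determines $u$ up to a positive affine transformation.

Adding part $(vi)$, Axiom \ref{SEU} holds if and only if the relations $\succsim_E$ have SEU representations $(u,\mu_E)$ with a common $u$. Suppose they do. The expected utilities of $fBg$ and $g$ under $\mu_E$ differ by $\sum_{s\in B}\mu_E(s)\,[u(f(s))-u(g(s))]$. Since $u$ is nonconstant, $B$ is $\succsim_E$-null if and only if $\mu_E(B)=0$. This has two consequences.
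\begin{itemize}
\item[(a)] Consequentialism says that each $S\setminus E$ is $\succsim_E$-null. It is therefore equivalent to $\mu_E\in\Delta(E)$ for all $E\in\Sigma$.
\item[(b)] The set $S\setminus F$ is $\succsim_E$-null if and only if $E\to F$. Also, $\succsim_E$ and $\succsim_F$ coincide if and only if $\mu_E=\mu_F$. Dynamic Coherence is therefore equivalent to \eqref{eq:C}.
\end{itemize}

\noindent$(i)\Rightarrow(ii)$. Take an IU representation with distance $d$. Axiom \ref{SEU} holds by the above, and Consequentialism holds by (a). If $E\to F$, then $\mu_E\in\Delta(F)$, so $d(\mu_E)\ge d(\mu_F)$. Along a cycle $A_n\to\cdots\to A_1\to A_n$ we thus have $d(\mu_{A_n})\ge d(\mu_{A_1})$ and $\mu_{A_1}\in\Delta(A_n)$. The minimizer of $d$ on $\Delta(A_n)$ is unique, so $\mu_{A_1}=\mu_{A_n}$. By (b), Dynamic Coherence holds.

\medskip
\noindent$(ii)\Rightarrow(iii)$. By (a) and (b), the beliefs $\mu_E$ satisfy the hypotheses of Proposition \ref{prp:d}. The function $d$ in \eqref{eq:d} is then continuous and strictly convex, and by \eqref{eq:growth} its unique minimizer on $\Delta(E)$ is $\mu_E$. Taking $E=S$ shows that $d$ is a distance function with respect to $\mu=\mu_S$. Hence $(u,\mu,d)$ is the required representation.

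\medskip
\noindent$(iii)\Rightarrow(i)$ is immediate.\qed

\end{document}
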